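\documentclass[amsmath,amssymb,aps,pra,onecolumn,notitlepage]{revtex4-1}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lifetime and filling law of a vacuum point\\ in the weakly dispersive defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long a vacuum point survives in the defocusing nonlinear Schr\"odinger (NLS) equation with small but finite dispersion $\eps$. For smooth, increasing dark profiles, extended evenly and with constant phase, we prove that the density at the vacuum is $O(\eps)$ before an explicit time $T_*$, and that its time integral is of order one afterwards. Before $T_*$ the field at the vacuum is given by a universal function. When the vacuum collapses by itself, the density grows as $\kappa\eps/(T_*-t)$, with $\kappa=\pi^{-1}\log\frac{1+\sqrt5}{2}$. For the datum $|\tanh x|$ we also resolve the abrupt transition seen numerically at $t=\pi/4$: it lasts a time of order $\eps^{1/2}$, and we obtain its limiting profile.
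\end{abstract}

\maketitle

\section{Introduction}

The defocusing NLS equation
\begin{equation}\label{nls}
i\eps\psi_t+\frac{\eps^2}{2}\psi_{xx}-|\psi|^2\psi=0
\end{equation}
models light in defocusing Kerr media and repulsive atomic condensates. For small $\eps$ and smooth data, the density $u=|\psi|^2$ and the velocity $\eps(\arg\psi)_x$ follow the shallow water equations (SWE) up to the first gradient catastrophe \cite{Gre}. Dispersive shock waves appear afterwards \cite{JLM}. Dubrovin's description of a generic catastrophe \cite{Dub} requires strict hyperbolicity, which fails at a vacuum point.

Moro and Trillo \cite{MT} solved the SWE for the datum $|\tanh x|$ and showed that the vacuum persists until it breaks at $t_c=\pi/4$. In their simulations of Eq.~\eqref{nls}, $u(0,t)$ leaves zero at once, stays of order $\eps$, and rises sharply near $t_c$. The odd datum $\tanh x$ behaves differently, since it keeps its zero by symmetry \cite{Conti}. They also observed that flatter data break away from the vacuum, and asked for a classification of initial data.

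The dispersionless theory has since been extended. Camassa \emph{et al.} \cite{Cam} showed that a vacuum with $u\simeq a^2x^2$, initially at rest, collapses at time $\pi/(4a)$ if the solution near it stays smooth until then. Jang, Liu and Masmoudi \cite{JLMa} determined the self-similar profiles of such a collapse for polytropic gases. For $\eps>0$, Miller and Qin \cite{MQ} studied a different problem, the vacuum region ahead of a wave injected through a boundary. We know of no rigorous result on the filling of the vacuum observed in Ref.~\cite{MT}.

In this paper we solve that problem for the full equation \eqref{nls}, with data
\begin{equation}\label{datum}
\psi(x,0)=q(|x|).
\end{equation}
We assume that $q\in C^\infty[0,\infty)$, $q(0)=0$, $q'>0$ on $(0,\infty)$, and that $1-q$ and all its derivatives are square integrable. Put $a=q'(0)\ge0$ and
\begin{equation}\label{T}
T(\Lambda)=\frac12\int_0^{q^{-1}(\Lambda)}\frac{dx}{\sqrt{\Lambda^2-q(x)^2}}
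=\frac12\int_0^{\pi/2}(q^{-1})'(\Lambda\sin\theta)\,d\theta,
\qquad T_*=\inf_{0<\Lambda<1}T(\Lambda).
\end{equation}
Thus $T$ is one eighth of the period of a particle in the potential $u(x,0)/2$. It is continuous, $0<T_*<\infty$, and $T(\Lambda)\to\pi/(4a)$ as $\Lambda\to0$, where $\pi/0=\infty$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is a continuous function $f$ on $[0,\pi/4)$, independent of $q$, such that the following holds as $\eps\to0$.}

\emph{(i) For every $t_0<T_*$, uniformly on $[0,t_0]$,}
\begin{equation}\label{law}
\eps^{-1/2}\psi(0,t)\to\sqrt a\,f(at).
\end{equation}

\emph{(ii) For all $t>0$ and $0<\Lambda_1<\Lambda_2<1$,}
\begin{equation}\label{lower}
\liminf\int_0^t|\psi(0,s)|\,ds\ \ge\ \frac{2}{\Lambda_1+\Lambda_2}\int_{\Lambda_1}^{\Lambda_2}\big(t-T(\Lambda)\big)\Lambda\,d\Lambda .
\end{equation}
\emph{In particular $\liminf\int_0^tu(0,s)\,ds>0$ for every $t>T_*$.}

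\medskip
So $T_*$ is exactly the lifetime of the vacuum. Part (i) holds whether or not shocks have already formed elsewhere. Now define $\nu>0$ by $\sinh2\pi\nu=1/2$, and set
\begin{equation}\label{Bstar}
B_*=\frac{e^{i\pi/4}}{\pi\sqrt2}\,\Gamma(\tfrac12+i\nu)\Gamma(1-i\nu),
\qquad \kappa=|B_*|^2=2\nu=\frac1\pi\log\frac{1+\sqrt5}{2}.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{As $t\uparrow\pi/4$, $\sqrt{\pi/4-t}\,f(t)\to B_*$. Hence, if $T_*=\pi/(4a)$,}
\begin{equation}\label{golden}
\lim_{\eps\to0}\frac{u(0,t)}{\eps}\sim\frac{\kappa}{T_*-t},\qquad t\uparrow T_* .
\end{equation}

\noindent\textbf{Theorem 3.} \emph{Let $q=\tanh x$, so that $T_*=t_c=\pi/4$. There is a continuous function $h$ on $\mathbb R$, with $\sqrt{|\tau|}\,h(\tau)\to B_*$ as $\tau\to-\infty$, such that as $\eps\to0$:}

\emph{(a) $\eps^{-1/4}\psi(0,t_c+\sqrt\eps\,\tau)\to h(\tau)$, locally uniformly in $\tau$;}

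\emph{(b) $\sqrt{(t_c-t)/\eps}\;\psi(0,t)\to B_*$, provided that $t\to t_c$ and $(t_c-t)/\sqrt\eps\to+\infty$.}

\medskip
The functions $f$ and $h$ are given by linear integral equations with explicit kernels, see Eqs.~\eqref{fdef} and \eqref{hdef}. The exponents in (a) are those of a cusp caustic, whose nonlinear version was studied formally by Haberman and Sun \cite{HS}.

Our method adapts several known ideas. The evolution of the Weyl function is that of Sakhnovich \cite{Sak}. Gelfand--Levitan representations for the time part of the Lax pair were used by Boutet de Monvel, Fokas and Shepelsky \cite{BFS}. The response function below is an analogue of Simon's $A$-amplitude \cite{Sim}, and the Phragm\'en--Lindel\"of argument follows Bennewitz \cite{Ben}.

\section{Spectral formulation at the vacuum point}

Equation \eqref{nls} is globally well posed for $e^{it/\eps}\psi\in1+H^1(\mathbb R)$, with continuous dependence on the datum \cite{Gal}, and it preserves higher Sobolev regularity. We set $y=x/\sqrt\eps$ and $\Psi=\psi/\sqrt\eps$. Then $\Psi$ solves Eq.~\eqref{nls} with $\eps=1$ and datum $q_\eps(|y|)$, where $q_\eps(y)=\eps^{-1/2}q(\sqrt\eps\,y)$. We want to find $p(t)=\Psi(0,t)$.

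Write $\mu=\lambda^2$ and $g^\#(\lambda)=\overline{g(\bar\lambda)}$. The Lax pair \cite{ZS} is
\begin{equation}\label{lax}
\phi_y=(-i\lambda\sigma_3+Q)\phi,\qquad
\phi_t=\Big[-i\Big(\mu+\frac{|\Psi|^2}2\Big)\sigma_3+\lambda Q+\frac i2\sigma_3Q_y\Big]\phi,\qquad
Q=\begin{pmatrix}0&\Psi\\ \bar\Psi&0\end{pmatrix}.
\end{equation}
For $\Im\lambda>0$ the first equation has, up to a factor, exactly one solution that is square integrable on $y>0$. It satisfies $|\phi_2|^2-|\phi_1|^2=2\Im\lambda\int_y^\infty|\phi|^2$. The Weyl function $r(t,\lambda)=\phi_1/\phi_2|_{y=0}$ is therefore analytic, with $|r|<1$. Since Dirac systems are in the limit point case, $r$ is continuous under locally uniform convergence of the potential. We write $r(\lambda)=r(0,\lambda)$.

The solution is even, so we drop $Q_y$ at $y=0$. This leaves a problem of Kaup--Newell type \cite{KN},
\begin{equation}\label{M}
M_t=\begin{pmatrix}-i(\mu+|p|^2/2)&\lambda p\\ \lambda\bar p&i(\mu+|p|^2/2)\end{pmatrix}M,\qquad M(0)=I,\qquad
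M=\begin{pmatrix}\alpha&\beta\\ \beta^\#&\alpha^\#\end{pmatrix}.
\end{equation}
Here $\alpha$ is even in $\lambda$, $\beta$ is odd, $\det M=1$, and $M$ is unitary for $\mu<0$. Moreover
\begin{equation}\label{mob}
r(t,\lambda)=\frac{\alpha r(\lambda)+\beta}{\beta^\#r(\lambda)+\alpha^\#}.
\end{equation}
Indeed, for smooth even solutions the second equation in \eqref{lax} has bounded coefficients, so it preserves square integrability in $y$. The case of the datum \eqref{datum} follows by approximation in $H^1$.

For $\lambda$ in the first quadrant, $|r/\lambda|\le|\mu|^{-1/2}$. Hence there is a tempered distribution $F$ supported in $[0,\infty)$, the \emph{response function}, such that
\begin{equation}\label{F}
\frac{r(\lambda)}{\lambda}=-\int F(s)e^{2i\mu s}ds,\qquad
F(s)=-\frac1\pi\int_{\Im\mu=\mathrm{const}>0}\frac{r(\lambda)}\lambda e^{-2i\mu s}d\mu .
\end{equation}

We shall recover $p$ from $F$ by a linear system. Let $H[g]v(s)=\int_0^\infty g(s+\sigma)v(\sigma)d\sigma$. Let $P$ be absolutely continuous on $[0,\infty)$, with $P\to0$ and $P'=O(s^{-3/2})$ at infinity. Consider
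\begin{equation}\label{GL}
B=P+H[P]K,\qquad K=\frac i2H[\bar P']B,
\end{equation}
in the class $|B|\le C(1+s)^{-1/4}$, $|K|\le C(1+s)^{-3/4}$. We write $\cN[P]=B(0)$.

\medskip\noindent\textbf{Lemma 1.} \emph{System \eqref{GL} has at most one solution. For $P$ supported in a fixed interval $[0,t_0]$ the solution exists, and $\cN[P]$ depends continuously on $P'\in L^1$.}

\emph{Proof.} Let $(B,K)$ solve the homogeneous system. Then $B'=H[P']K=O((1+s)^{-5/4})$. By Fubini's theorem, for $\tau\ge0$,
\[
R(\tau):=\int_0^\infty K(\sigma+\tau)\bar K(\sigma)d\sigma=\frac i2\int_0^\infty B(\sigma)\bar B'(\sigma+\tau)d\sigma .
\]
Since $R(0)$ is real, $\Re\int B\bar B'=0$, that is, $B(0)=0$. Extend $B$ and $K$ by zero to $s<0$ and differentiate:
\[
R'(\tau)=-\frac i2\int B'(\sigma-\tau)\bar B'(\sigma)d\sigma .
\]
This holds also for $\tau<0$, because $R(-\tau)=\bar R(\tau)$. Taking Fourier transforms gives
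\[
4\mu\Big|\int Ke^{2i\mu s}ds\Big|^2=\Big|\int B'e^{-2i\mu s}ds\Big|^2\quad\text{for almost every real }\mu .
\]
So the transform of $K\in L^2(0,\infty)$ vanishes for $\mu<0$. It belongs to the Hardy space, hence $K=0$ and $B=0$.

If $P$ is supported in $[0,t_0]$, the operator $H[P]H[\bar P']$ is compact on $C[0,t_0]$ and norm continuous in $P'\in L^1$. The Fredholm alternative gives the remaining claims. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that $F$ is absolutely continuous on $(-\infty,t_0)$. Let $0<t<t_0$ and $P(s)=F(t-s)$. Then}
\begin{equation}\label{exact}
p(t)=\cN[P],\qquad \Big|1+\int_0^tK(s)e^{2i\mu s}ds\Big|\le1\quad\text{for }\mu<0 .
\end{equation}

\emph{Proof.} The functions $B$ and $K$ are continuous and supported in $[0,t]$. Define
\[
\cA=1+\int_0^tKe^{2i\mu s}ds,\qquad \cB=\int_0^tBe^{-2i\mu s}ds,\qquad
\tilde M=\begin{pmatrix}e^{-i\mu t}\cA&\lambda e^{i\mu t}\cB\\ \lambda e^{-i\mu t}\cB^\#&e^{i\mu t}\cA^\#\end{pmatrix}.
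\]
We prove that $\tilde M=M(t)$. Put $J=\left(\begin{smallmatrix}1&r(\lambda)\\0&1\end{smallmatrix}\right)e^{i\mu t\sigma_3}$, and let $\lambda\to\infty$ along the rays $\arg\lambda=\pi/8$ and $3\pi/8$.

The second column of $\tilde MJ$ has entries
\[
\lambda\big(\cA we^{-2i\mu t}+\cB\big),\qquad \mu\cB^\#we^{-2i\mu t}+\cA^\#,\qquad w=r(\lambda)/\lambda .
\]
Cutting off $F$ smoothly inside $(t,t_0)$ changes them by exponentially small terms. After the cutoff, $\mu w=(2i)^{-1}\int F'e^{2i\mu s}ds$. The two equations \eqref{GL} then say precisely that $\cA we^{-2i\mu t}+\cB$ and $\mu\cB^\#we^{-2i\mu t}+\cA^\#-1$ are transforms $\int\xi(s)e^{2i\mu s}ds$ of functions $\xi$ that vanish for $s<0$. These functions are bounded and compactly supported, so both transforms are $O(1/\mu)$. The first column of $\tilde MJ$ is $(\cA,\lambda\cB^\#)$. Hence $\tilde MJ\to I$, and $\mu\cB^\#\to\frac i2\bar B(0)$.

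For the true matrix, $A=e^{i\mu t}\alpha$ and $D=\lambda e^{i\mu t}\beta^\#$ satisfy
\[
A_t=-\frac i2|p|^2A+pD,\qquad D(t)=\int_0^t\mu e^{2i\mu(t-s)}e^{\frac i2\int_s^t|p|^2}\bar p(s)A(s)\,ds .
\]
On the rays, $\mu e^{2i\mu s}$ is an approximate identity of mass $i/2$, bounded in $L^1(0,\infty)$. By Gronwall's lemma $A$, $D$ and $A_t$ are bounded. Thus $D-\frac i2\bar pA\to0$ at positive times, so $A_t\to0$ boundedly. It follows that $A\to1$ and $D(t)\to\frac i2\bar p(t)$, and the first column of $MJ$ tends to $(1,0)$. By Eq.~\eqref{mob}, its second column is proportional to $(r(t,\lambda),1)$. Since $\det MJ=1$ and $|r|<1$, that column is bounded and its lower entry tends to $1$.

Therefore $Z=M\operatorname{adj}\tilde M=(MJ)\operatorname{adj}(\tilde MJ)$ is bounded on the two rays, and its diagonal entries tend to $1$. The matrix $Z$ is entire of order at most two in $\lambda$. By parity and the symmetry $\#$, it is bounded on all eight rays $\arg\lambda=\pi/8+j\pi/4$. By the Phragm\'en--Lindel\"of theorem it is constant. Its off-diagonal entries are odd, so $Z=I$ and $\tilde M=M$.

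Comparing the limits of $D=\mu\cB^\#$ gives $p(t)=B(0)$. Unitarity gives $|\cA|\le1$ for $\mu<0$. $\square$

\section{Solution for constant phase initial data}

Let $r^0$ and $F^0$ be the Weyl and response functions of the linear potential $y$. The function $r^0$ is given explicitly by Eq.~\eqref{r0}. By scaling, the potential $ay$ has response function $\sqrt aF^0(as)$. We denote by $F^\eps$ the response function of $q_\eps$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $t_0<T_*$. For $0<\eps\le1$, the function $F^\eps$ is absolutely continuous on $(-\infty,t_0]$, and $|(F^\eps)'(s)|\le Cs^{-1/2}$ on $(0,t_0]$. As $\eps\to0$, $F^\eps(s)\to\sqrt aF^0(as)$ in $W^{1,1}(0,t_0)$.}

\emph{Proof.} Fix $t_0<t_1<t_2<T_*$. The functions $Q_\Lambda(\eta)=q(\Lambda\eta)/\Lambda$ extend continuously to $\Lambda\in[0,\infty]$, locally uniformly in $\eta$, with $Q_0=a\eta$ and $Q_\infty=0$. For every such $\Lambda$, the integral of $\frac12(1-Q_\Lambda^2)^{-1/2}$ over $\{Q_\Lambda<1\}$ is at least $T_*$. Put $\ell=|\lambda|$ and $\Lambda=\sqrt\eps\,\ell$. By compactness in $\Lambda$, there are constants $c,C>0$ such that for all $\eps$ and $\ell$ we can choose $Y\in[c\ell,C\ell]$ with
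\begin{equation}\label{Y}
q_\eps\le(1-c)\ell\ \text{ on }[0,Y],\qquad \frac12\int_0^Y\frac{dy}{\sqrt{\ell^2-q_\eps^2}}\ge t_2 .
\end{equation}

Let $\Sigma$ be the curve $\Im\mu=b\log(2+|\Re\mu|)$, with $b=1/(t_1-t_0)$. Take $\mu\in\Sigma$ with $\ell$ large, and let $k=\sqrt{\mu-q_\eps^2}$ lie in the first quadrant. We claim that
\begin{equation}\label{decay}
\int_0^Y\Im k\,dy\ge t_1\Im\mu .
\end{equation}
For $\Re\mu>0$ this follows from \eqref{Y}, because $\Im k\ge\Im\mu/(2|k|)$ and $|k|^2\le\ell^2-q_\eps^2+O(\log\ell)$. For $\Re\mu\le0$ it follows from $\Im k\ge\Im\lambda\ge\ell/\sqrt2$.

At $t=0$ the ratio $r=\phi_1/\phi_2$, as a function of $y$, satisfies $|r|<1$ and $r_y=-2i\lambda r+q_\eps(1-r^2)$. Define the WKB sum $\rho=r_0+\dots+r_N$ by
\[
r_0=\frac{-iq_\eps}{\lambda+k},\qquad -2ikr_n=\partial_yr_{n-1}+q_\eps\sum_{j=1}^{n-1}r_jr_{n-j}.
\]
On $[0,Y]$ we have $|k|\ge c\ell$ and $|r_0|\le1-c$. Every derivative of $q_\eps$ of positive order is bounded uniformly in $\eps$. By induction, for $n\ge1$ the term $r_n$ and its derivatives are $O(\ell^{-n-1})$. Hence $\rho$ solves the Riccati equation up to $O(\ell^{-N-1})$.

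Let $\tilde\rho$ be obtained from $\rho$ by $(\lambda,k)\to(-\lambda,-k)$. Then $\zeta=(r-\rho)/(1-\tilde\rho r)$ is bounded on $[0,Y]$, and direct differentiation gives
\[
\zeta_y=\big[-2i\lambda+q_\eps(\tilde\rho-\rho)\big]\zeta+O(\ell^{-N-1})
=\big[-2ik+O(\ell^{-1})\big]\zeta+O(\ell^{-N-1}).
\]
We integrate from $Y$ to $0$, using $\Im k\ge0$ and \eqref{decay}. The result is
\begin{equation}\label{wkb}
|r(\lambda)-\rho(0,\lambda)|\le C\big(\ell^{-N}+e^{-2t_1\Im\mu}\big),\qquad\mu\in\Sigma .
\end{equation}
Since $q_\eps(0)=0$, the function $\rho(0,\lambda)=\sum_{n\ge2}c_n(\eps)\lambda^{-n}$ is a finite sum. Its coefficients are polynomials in the numbers $q_\eps^{(j)}(0)$, so they converge as $\eps\to0$. In particular \eqref{wkb} also holds on bounded parts of $\Sigma$.

The transform of a test function decays faster than any power between the real axis and $\Sigma$. We may thus move the contour in Eq.~\eqref{F} to $\Sigma$ and obtain
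\[
F^\eps(s)=-\sum_{n\ge2}\frac{c_n(\eps)(-2i)^{(n+1)/2}}{\Gamma(\frac{n+1}2)}s_+^{(n-1)/2}
-\frac1\pi\int_\Sigma\frac{r(\lambda)-\rho(0,\lambda)}{\lambda}e^{-2i\mu s}d\mu .
\]
Choose $N\ge4bt_0+4$. By \eqref{wkb}, for $s\le t_0$ the integrand and its $s$-derivative are $O(|\mu|^{-3/2})$, uniformly in $\eps$. The last term is therefore bounded in $C^1$. Since $q_\eps\to ay$ locally uniformly, the Weyl functions converge pointwise, and dominated convergence completes the proof. $\square$

\medskip
For $q=\tanh x$, Eq.~\eqref{T} gives $T(\Lambda)=\pi/(4\sqrt{1-\Lambda^2})$ and $T_*=\pi/4$. By Lemma 3, $F^0$ is then locally absolutely continuous on $(-\infty,\pi/4)$. We define
\begin{equation}\label{fdef}
f(t)=\cN\big[F^0(t-\cdot)\big],\qquad0\le t<\pi/4 .
\end{equation}
The map $t\mapsto F^0(t-\cdot)$ is continuous into $W^{1,1}$, so $f$ is continuous by Lemma 1. System \eqref{GL} has the scaling property
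\begin{equation}\label{scale}
\cN\big[\sqrt a\,P(a\,\cdot)\big]=\sqrt a\,\cN[P].
\end{equation}
Lemmas 1, 2 and 3 now give Eq.~\eqref{law}, uniformly on $[0,t_0]$. This proves Theorem 1(i).

\section{Critical time for filling}

We now prove Theorem 1(ii), using the original variable $x$ and real $\Lambda=\sqrt\eps\,\lambda\in(0,1)$. This interval lies in the gap of the continuous spectrum. The decaying solution at $t=0$ continues analytically across it, with $|\phi_1|=|\phi_2|$ there. By Eq.~\eqref{mob}, $r(t,\lambda)=e^{i\theta(t,\Lambda)}$ is also analytic and unimodular on the interval. Since $|r|<1$ above it, the Cauchy--Riemann equations show that $\theta$ \emph{is nondecreasing in} $\Lambda$ at every time. We take $\theta$ jointly continuous. Equation \eqref{M} gives
\begin{equation}\label{thetat}
\eps\theta_t=-2\Lambda^2-u(0,t)+2\Lambda\Im\big(\psi(0,t)e^{-i\theta}\big).
\end{equation}

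At $t=0$ the phase is found from $\eps\theta_x=-2(\Lambda+q\sin\theta)$. As $x\to\infty$, $e^{i\theta}\to-\sqrt{1-\Lambda^2}-i\Lambda$, and we choose the limit of $\theta$ in $(-\pi,-\pi/2)$. For $x\ge x_\Lambda=q^{-1}(\Lambda)$, the interval $[-\pi,-\pi/2]$ is invariant as $x$ decreases, so $\theta$ is bounded there.

On $[0,x_\Lambda-\eta]$, with $\eta>0$ fixed, introduce
\[
w(x,\theta)=\int_0^\theta\frac{\sqrt{\Lambda^2-q^2}}{\Lambda+q\sin\theta'}\,d\theta' .
\]
The difference $w-\theta$ is periodic in $\theta$, and $\eps\,dw/dx=-2\sqrt{\Lambda^2-q^2}+O(\eps)$. On the remaining interval of length $\eta$ we have $|\eps\theta_x|\le4$. Letting $\eps\to0$ and then $\eta\to0$, we find at $x=0$
\[
\eps\theta(0,\Lambda)\to S(\Lambda)=2\int_0^{x_\Lambda}\sqrt{\Lambda^2-q^2}\,dx,\qquad S'(\Lambda)=4\Lambda T(\Lambda).
\]

Now integrate Eq.~\eqref{thetat} at $\Lambda_1$ and $\Lambda_2$ and subtract. The density cancels, and monotonicity gives
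\[
0\le S(\Lambda_2)-S(\Lambda_1)-2t(\Lambda_2^2-\Lambda_1^2)+2(\Lambda_1+\Lambda_2)\int_0^t|\psi(0,s)|\,ds+o(1).
\]
This is Eq.~\eqref{lower}. If $t>T_*$, we choose $[\Lambda_1,\Lambda_2]$ on which $T<t$ and apply the Cauchy--Schwarz inequality. Theorem 1 is proved.

For the datum $|\tanh x|$, the choice $\Lambda_1\to0$, $\Lambda_2^2=1-t_c^2/t^2$ makes the right-hand side of \eqref{lower} equal to $(t-t_c)^2/\sqrt{t^2-t_c^2}$.

The two theorems on general data divide them into two classes.
\begin{itemize}
\item Suppose that $T(\Lambda)\ge\pi/(4a)$ for all $\Lambda$. Then the vacuum lasts until its own collapse time $\pi/(4a)$, and the divergence \eqref{golden} precedes the filling. By Eq.~\eqref{T}, this is the case whenever $q'\le a$, in particular for every concave $q$.
\item Otherwise $T_*<\pi/(4a)$. The vacuum is filled before it can collapse, and the limit of $u(0,t)/\eps$ stays bounded as $t\uparrow T_*$. This is the case whenever $q'>a$ just to the right of the origin. It includes the data $\tanh^{2n}x$ of Ref.~\cite{MT}, for which $u(0,t)=o(\eps)$ before $T_*$.
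\end{itemize}

\section{Dispersive effects near breaking}

In this section $q=\tanh x$. Define
\begin{equation}\label{Phi}
\Phi_\eps(\delta)=\frac1{\pi\sqrt2}\int_0^{\infty e^{i\pi/4}}\omega^{-1/2}e^{i\delta\omega+i\pi\eps\omega^2/32}\,d\omega .
\end{equation}
For $\delta>0$ we have $\Phi_0(\delta)=C_0\delta^{-1/2}$, with $C_0=e^{i\pi/4}/\sqrt{2\pi}$. Also $\sqrt d\,\Phi_\eps(d\delta)=\Phi_{\eps/d^2}(\delta)$ for $d>0$. Fix $L>0$. Appendix A shows that, for small $\eps$ and $\pi/8\le s\le t_c+L\sqrt\eps$,
\begin{equation}\label{sing}
(F^\eps)'(s)=-\Phi_\eps'(t_c-s)+O\big((|t_c-s|+\sqrt\eps)^{-1/2}\big).
\end{equation}
It also shows that $|\Phi_\eps^{(j)}(\delta)|\le C(|\delta|+\sqrt\eps)^{-1/2-j}$ for $j=0,1$ and $\delta\ge-L\sqrt\eps$.

Consider a sequence $\eps\to0$, $t\to t_c$ of one of two kinds:
\begin{itemize}
\item[(a)] $(t-t_c)/\sqrt\eps\to\tau$, in which case we set $d=\sqrt\eps$;
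\item[(b)] $(t_c-t)/\sqrt\eps\to+\infty$, in which case we set $d=t_c-t$.
\end{itemize}
By Eq.~\eqref{sing} and Lemma 3, Lemma 2 applies with $P(s)=F^\eps(t-s)$. For $0<s<t$,
\begin{equation}\label{Pasy}
P(s)=\Phi_\eps(t_c-t+s)+O(1),\qquad
P'(s)=\Phi_\eps'(t_c-t+s)+O\big((d+s)^{-1/2}+(t-s)^{-1/2}\big).
\end{equation}
In particular
\begin{equation}\label{Pbd}
|P(s)|\le C(d+s)^{-1/2},\qquad|P'(s)|\le C(d+s)^{-3/2}+C(t-s)^{-1/2}.
\end{equation}

\emph{A uniform bound.} Let $m=\max_s(d+s)^{1/4}|B(s)|$. The second equation in \eqref{GL} and the bounds \eqref{Pbd} give $|K(s)|\le Cm(d+s)^{-3/4}$. We claim that
\begin{equation}\label{apriori}
m\le Cd^{-1/4}.
\end{equation}
Suppose instead that $md^{1/4}\to\infty$ along a subsequence. Let the maximum be attained at $s_0$, and put
\[
l=d+s_0,\qquad \hat K(\sigma)=\frac{l^{3/4}}{m}K(l\sigma),\qquad\hat P(\sigma)=l^{1/2}P(s_0+l\sigma).
\]
Then $|\hat K|\le C\sigma^{-3/4}$, so along a further subsequence $\sigma^{3/4}\hat K$ converges weak-$*$ in $L^\infty$. By Eq.~\eqref{exact}, for $\mu<0$,
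\[
\Big|\int_0^\infty\hat Ke^{2i\mu\sigma}d\sigma\Big|\le\frac{2}{ml^{1/4}}\to0 .
\]
The limit of $\hat K$ is thus a tempered function on a half-line whose Fourier transform vanishes on an interval. That transform is analytic in the upper half-plane, so the limit is zero by the reflection principle.

By \eqref{Pbd}, the functions $\hat P$ are equicontinuous and bounded by $C(1+\sigma)^{-1/2}$. A subsequence converges locally uniformly, and therefore $\int\hat P\hat K\,d\sigma\to0$. The first equation in \eqref{GL}, evaluated at $s_0$, now gives
\[
1=\frac{l^{1/4}|B(s_0)|}{m}\le\frac{C}{ml^{1/4}}+\Big|\int_0^\infty\hat P\hat K\,d\sigma\Big|\to0 .
\]
This contradiction proves \eqref{apriori}.

\emph{Passage to the limit.} The functions $\sqrt d\,B(d\sigma)$ and $d\,K(d\sigma)$ solve system \eqref{GL} with kernel $\sqrt d\,P(d\sigma)$. By \eqref{apriori} they are bounded by $C(1+\sigma)^{-1/4}$ and $C(1+\sigma)^{-3/4}$. By \eqref{Pasy}, the kernel and its derivative converge pointwise to $P_\infty$ and $P_\infty'$, where
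\[
P_\infty(\sigma)=\Phi_1(\sigma-\tau)\ \text{ in case (a)},\qquad
P_\infty(\sigma)=C_0(1+\sigma)^{-1/2}\ \text{ in case (b)}.
\]
The term $(t-s)^{-1/2}$ in \eqref{Pbd} contributes only $O(d^{3/4})$ to $d\,K(d\sigma)$. The other terms are dominated by $C(1+\sigma)^{-1/2}$ in the first equation and by $C(1+\sigma)^{-3/2}$ in the second.

Take a weak-$*$ limit of $(1+\sigma)^{3/4}d\,K(d\sigma)$. The first equation gives pointwise convergence of $\sqrt d\,B(d\sigma)$, including at $\sigma=0$. Dominated convergence in the second equation shows that the limit solves \eqref{GL} with kernel $P_\infty$. This solution is unique by Lemma 1. Hence the whole sequence converges, and
\[
\sqrt{d/\eps}\;\psi(0,t)=\sqrt d\,B(0)\to\cN[P_\infty].
\]

In case (a) this proves Theorem 3(a), with
\begin{equation}\label{hdef}
h(\tau)=\cN\big[\Phi_1(\cdot-\tau)\big].
\end{equation}
Since the sequence was arbitrary, the convergence is locally uniform and $h$ is continuous. In case (b), Appendix B solves the limit system and gives $\cN[P_\infty]=B_*$. This proves Theorem 3(b).

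Finally, let $t_n\uparrow t_c$. By Theorem 1(i) we can choose $\eps_n\le(t_c-t_n)^4$ so small that $|\eps_n^{-1/2}\psi(0,t_n)-f(t_n)|\le1$. Theorem 3(b) then gives $\sqrt{t_c-t_n}\,f(t_n)\to B_*$, which proves Theorem 2. The same diagonal argument, using Theorem 3(a), gives $\sqrt{|\tau|}\,h(\tau)\to B_*$ as $\tau\to-\infty$.

\section{Conclusions}

For the data \eqref{datum}, the lifetime of the vacuum in the weakly dispersive NLS equation is one eighth of the infimum of the classical periods in the initial density well. Until then, the field at the vacuum depends to leading order only on the initial slope. When the vacuum lasts until its own collapse, the coefficient of the final growth does not depend on the datum at all. For $|\tanh x|$ these results prove the behavior of $u(0,t)$ seen numerically in Ref.~\cite{MT}, and they give the width, height and shape of the transition.

Our results concern the point $x=0$ and even data of constant phase. The transition profile is established only for $|\tanh x|$, and after $T_*$ we give a lower bound on the density rather than its limit. The spatial structure of the transition and the case of asymmetric data are not treated here.

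\appendix
\section{The response function for $|\tanh x|$}

Let $n=1/\eps$. At $t=0$ the function $\chi=\phi_1-\phi_2$ satisfies
\[
\chi_{xx}+\big[n(n+1)\operatorname{sech}^2x-n^2(1-\eps\mu)\big]\chi=0,
\]
and $\phi_1+\phi_2=i\sqrt\eps\,\chi_x/\lambda$ at $x=0$. Put
\[
z=\frac{1-\sqrt{1-\eps\mu}}{2\eps},\qquad z_1=\frac1\eps-z,\qquad\text{so that}\quad\mu=4z(1-\eps z).
\]
The decaying solution is the Ferrers function $\mathsf P_n^{z-z_1}(\tanh x)$. Its value and derivative at zero \cite[\S14.5(i)]{DLMF} give
\begin{equation}\label{rtanh}
\frac{r+1}{r-1}=-\frac{2i\sqrt\eps}{\lambda}\,\frac{\Gamma(1+z_1)\Gamma(\frac12-z)}{\Gamma(\frac12+z_1)\Gamma(-z)} .
\end{equation}
Letting $\eps\to0$, we find the Weyl function of the linear potential:
\begin{equation}\label{r0}
\frac{r^0+1}{r^0-1}=-\frac{2i}{\lambda}\,\frac{\Gamma(\frac12-\frac\mu4)}{\Gamma(-\frac\mu4)} .
\end{equation}

Let $W(z)=\Gamma(1+z)/[\sqrt z\,\Gamma(\frac12+z)]$. By Stirling's formula, $W=1+O(1/z)$ for large $z$ with $|\arg z|\le3\pi/4$. For $\Im\mu>0$, the right-hand side of Eq.~\eqref{rtanh} equals $-W(z_1)/W(-z)$. By the reflection formula it also equals $i\tan(\pi z)W(z)W(z_1)$. Hence
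\begin{equation}\label{split}
r=\frac{W(z_1)-W(-z)}{W(z_1)+W(-z)}=\gamma-\frac{(1-\gamma^2)E}{1-\gamma E},\qquad
\gamma=\frac{W(z)W(z_1)-1}{W(z)W(z_1)+1},\quad E=e^{2\pi iz}.
\end{equation}

We evaluate $(F^\eps)'(s)=\frac{2i}\pi\int\lambda re^{-2i\mu s}d\mu$ on the line $\Im\mu=R$, with $R$ large and fixed. The integral is understood as a distribution in $s>0$. We use the first form in \eqref{split} for $\Re\mu<0$ and the second for $\Re\mu>0$. For $|\mu|\ge R$ we have $|z_1|\ge|z|\ge c|\mu|^{1/2}$.

If $\Re\mu\le0$, then $-z$ and $z_1$ lie in the right half-plane. So the first form is analytic and bounded for $\Re\mu\le0$, $|\mu|\ge R$. If $\Re\mu\ge0$, then $|\arg z|$ and $|\arg z_1|$ are at most $3\pi/4$. Since $\gamma$ is symmetric in $z$ and $z_1$, it has no branch cut on $\eps\mu\ge1$, and it is analytic and bounded for $\Re\mu\ge0$, $|\mu|\ge R$. We move these two integrals along the circle $|\mu|=R$ onto the rays $\arg\mu=5\pi/4$ and $\arg\mu=-\pi/4$. Both are $O(1)$ for $\pi/8\le s\le1$.

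In the term containing $E$ we use $z$ as the variable. With $\delta=t_c-s$, it becomes
\begin{equation}\label{Epart}
-\frac{16i}{\pi}\int\sqrt z\,\sqrt{1-\eps z}\,(1-2\eps z)\frac{1-\gamma^2}{1-\gamma E}\,e^{8i\delta z+8i\eps sz^2}dz .
\end{equation}
For small $\eps$ the contour lies in the region where $\Im z\ge R/8$, $\arg z\le3\pi/4$, and either $\Re z\le1/(2\eps)$ or $\arg z\ge\pi/4$. In that region $|\arg z_1|\le3\pi/4$ and $|z_1|\ge|z|/\sqrt2$. Hence $\gamma=O(1/z)$ and $|E|\le1$, and the integrand has no poles. We deform the contour to a bounded segment, which contributes $O(1)$, followed by the ray $\arg z=\pi/4$.

Put $d=|\delta|+\sqrt\eps$. On the ray, for $\delta\ge-L\sqrt\eps$ and $s\ge\pi/8$, the exponential is bounded by $Ce^{-cd|z|}$. The same estimate applied to Eq.~\eqref{Phi} gives the stated bounds on $\Phi_\eps$ and $\Phi_\eps'$. Replace the factors following $\sqrt z$ in \eqref{Epart} by $1$, and $\eps s$ by $\eps\pi/4$ in the exponent. Since $\eps\le d^2$, the error is at most
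\[
C\int_0^\infty\varrho^{1/2}\big(\varrho^{-1}+\eps\varrho+(\eps\varrho)^{3/2}+\eps|\delta|\varrho^2\big)e^{-cd\varrho}d\varrho\le Cd^{-1/2}.
\]
Extending the ray to $z=0$ costs $O(1)$. With $\omega=8z$, the resulting integral is $-\Phi_\eps'(\delta)$. This proves Eq.~\eqref{sing}.

\section{The limit system}

We solve system \eqref{GL} with $P=C_0(1+s)^{-1/2}$. Write $\mathsf F={}_2F_1$. A special case of Ref.~\cite[7.512.10]{GR} states that, for $\Re b_1,\Re b_2>-1/2$,
\begin{equation}\label{GRf}
\int_0^\infty\frac{\mathsf F(b_1,b_2;1;-\sigma)}{(1+s+\sigma)^{3/2}}\,d\sigma
=\frac{2\,\Gamma(b_1+\frac12)\Gamma(b_2+\frac12)}{\sqrt\pi\,\Gamma(b_1+b_2+\frac12)}\,
\mathsf F(b_1+\tfrac12,b_2+\tfrac12;b_1+b_2+\tfrac12;-s).
\end{equation}
Set
\[
N(s)=\mathsf F(i\nu,\tfrac12-i\nu;1;-s),\qquad K=N',\qquad B(s)=B_*\,\mathsf F(\tfrac12+i\nu,1-i\nu;1;-s).
\]
Then $N$ is bounded, $K=O(s^{-1})$ and $B=O(s^{-1/2})$, so the pair belongs to the class of Lemma 1. Since $N(0)=1$, integration by parts and Eq.~\eqref{GRf} give
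\[
P+H[P]K=\frac{C_0}2\int_0^\infty\frac{N(\sigma)\,d\sigma}{(1+s+\sigma)^{3/2}}=B(s).
\]
Next, the reflection formula gives $|B_*|^2=\nu/\sinh2\pi\nu$. A second use of Eq.~\eqref{GRf} yields
\[
\frac i2H[\bar P']B=-\frac i2|B_*|^2(\tfrac12-i\nu)\,\mathsf F(1+i\nu,\tfrac32-i\nu;2;-s).
\]
On the other hand,
\[
K=-i\nu(\tfrac12-i\nu)\,\mathsf F(1+i\nu,\tfrac32-i\nu;2;-s).
\]
The two expressions agree because $\sinh2\pi\nu=1/2$, that is, $e^{2\pi\nu}=(1+\sqrt5)/2$. Hence $\cN[P]=B_*$ and $|B_*|^2=2\nu$, as stated in Eq.~\eqref{Bstar}.

\end{document}
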